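\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, mathtools, a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\mc}{\mathcal}
\newcommand{\SF}{\mathfrak S_F}

\begin{document}

\title[Fundamental Fourier coefficients]{A short proof of the B\"ocherer--Das theorem on fundamental Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

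\subjclass[2020]{Primary 11F30, 11F46, Secondary 11F37, 11F50, 11F80}
\keywords{Siegel modular forms, Fourier coefficients, prime discriminant, half-integral weight, nonvanishing}

\begin{abstract}
B\"ocherer and Das gave lower bounds for the number of odd, square-free discriminants occurring in the Fourier expansion of a vector-valued Siegel modular form of level one. We give a short proof of their theorem, including all three bounds. The induction on the degree uses prime discriminants only. This is made possible by a $2$-adic argument in half-integral weight, which replaces the sieve and the analytic estimates of the original proof. It also yields a positive proportion of prime discriminants in every degree, for cusp forms and non-cusp forms alike.
\end{abstract}

\maketitle

\section{Introduction}
The Fourier coefficients $a_F(T)$ of a Siegel modular form $F$ of degree $n$ are indexed by the set $\Lambda_n$ of half-integral, positive semi-definite matrices of size $n$. In applications to $L$-functions one often needs a non-zero coefficient whose index lies in the subset $\Lambda_n^+$ of positive definite matrices and has square-free absolute discriminant
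\[ d_T := 4^{\lfloor n/2 \rfloor} \det T \in \Z . \]
For scalar-valued cusp forms of degree $2$ such coefficients were found by Saha \cite{saha}. B\"ocherer and Das \cite{BD} treated all degrees, in the spaces $M^n_\rho$ of modular forms on $\Sp(n,\Z)$ attached to polynomial representations $\rho$ of $\GL(n,\CC)$. Write $k(\rho)$ for the determinantal weight (see section~\ref{prelim}) and put
\[ \SF(X) := \{ d \le X \text{ odd, square-free} \mid d = d_T \text{ for some } T \in \Lambda_n^+ \text{ with } a_F(T) \ne 0 \}. \]
Their main theorem \cite[Thm.~1.1]{BD} assumes that $F \neq 0$ and that $k(\rho) - n/2$ is at least $1$ for odd $n$ and at least $3/2$ for even $n$. As $k(\rho)$ is an integer, both conditions amount to $k(\rho) \ge (n+3)/2$. The theorem bounds $\#\SF(X)$ from below by a constant times
\begin{itemize}
\item $X(\log X)^{-1/2}$, if $n$ is odd;
\item $X^{5/8-\epsilon}$, if $n$ is even and $F$ is cuspidal;
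\item $X$, if $n$ is odd and $F$ is a scalar-valued non-cusp form of even weight $k>n+1$.
\end{itemize}
For cusp forms of odd degree they also obtain prime discriminants \cite[Thm.~5.1]{BD}.

The method of \cite{BD} was extended to higher levels by Washburn \cite{Wa} and by Anamby and Das \cite{AD}, the latter also allowing non-cusp forms of even degree. Das and Sarkar \cite{DaSa} improved $X^{5/8-\epsilon}$ to $X^{1-\epsilon}$ for scalar-valued cusp forms, by means of moments of twisted $L$-values. Narahara \cite{Na} recently obtained prime discriminants for cusp forms of odd degree without induction and without a condition on the weight. Prime discriminants in even degree are asked for in \cite[Rmk.~5.5]{BD}, and the underlying question in half-integral weight is listed as open in \cite[\S 1]{Na}.

The point of this paper is that this question has a short answer, and that the answer leads to a much simpler proof of the theorem of B\"ocherer and Das. We prove the following.

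\begin{thm} \label{mainthm}
Let $n \ge 1$ and $k(\rho) \ge (n+3)/2$, and let $F \in M^n_\rho$ be non-zero. The following hold for large $X$, with implied constants depending only on $F$.
\begin{enumerate}
\item[(a)] The set $\SF(X)$ contains $\gg X/\log X$ primes.
\item[(b)] If $n$ is odd, then $\#\SF(X) \gg X (\log X)^{-1/2}$.
\item[(c)] If $n$ is odd and $F$ is scalar-valued and non-cuspidal, then $\#\SF(X) \gg X$.
\end{enumerate}
In particular $a_F(T) \neq 0$ for infinitely many $\GL(n,\Z)$-inequivalent $T \in \Lambda_n^+$ with $d_T$ odd and square-free.
\end{thm}

Since $X/\log X \gg X^{5/8}$, this contains all of \cite[Thm.~1.1]{BD}. As in \cite{BD}, the proof is by induction on $n$ and falls into two parts.

\subsection*{Outline of \textit{part~A}}
This part passes from $F$ to an elliptic modular form. In Step~1 a Taylor expansion and the induction hypothesis provide a non-zero Fourier--Jacobi coefficient $\varphi_T$ with $d_T$ an odd prime. Step~2 makes it scalar-valued. These two short steps are due to B\"ocherer and Das, and we include their proofs. Step~3 reads off from one transformation formula that a suitable theta component is non-zero. The outcome is a form to which the next theorem applies, of integral weight if $n$ is odd and of half-integral weight if $n$ is even.

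\subsection*{Outline of \textit{part~B}}
This part proves the following statement in one variable.

\begin{thm} \label{ellthm}
Let $\kappa \in \frac12 \Z$, $\kappa \ge 2$. Let $f \in M_\kappa(L,\chi)$ be non-zero, with $a_f(m)=0$ whenever $(m,L)>1$. The following hold for large $X$.
\begin{enumerate}
\item[(a)] $a_f(p) \ne 0$ for $\gg_f X/\log X$ primes $p \le X$.
\item[(b)] If $\kappa \in \Z$, then $a_f(m) \neq 0$ for $\gg_f X(\log X)^{-1/2}$ odd, square-free $m \le X$.
\item[(c)] If $\kappa \in \Z$ and $f$ is not a cusp form, the bound in \textup{(b)} can be replaced by $X$.
\end{enumerate}
\end{thm}

The main tool is the identity $\tr A \, \tr B = \tr (AB) + \det B \, \tr (AB^{-1})$ in $\GL(2)$. Applied to Galois representations, it shows that in integral weight and fixed character the $2$-adic Hecke algebra is spanned \textsl{linearly} by $1$ and the $T(p)$. Hence a form with vanishing first coefficient takes its $2$-adically largest coefficient (away from $2L$) at a prime. In half-integral weight we remove the first coefficient by quadratic twists, and then pass to integral weight by multiplying by $\theta \equiv 1 \bmod 2$.

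Several of these ideas have appeared before. The combination of $\theta \equiv 1 \bmod 2$ with twisting and Chebotarev's theorem is due to Ono and Skinner \cite{OS}. Bella\"iche \cite{Be} proved that a non-zero form modulo a prime, supported away from the level, has non-zero coefficients at a set of primes of positive density, apart from exceptions modulo $2$. Lemma~\ref{span} gives a direct proof of the variant that we need. For (b) and (c) we isolate an eigenform by Hecke operators and apply a theorem of Serre, as is done in \cite[\S 4.2]{BD} following Balog and Ono \cite{BO}.

\medskip
Compared with \cite{BD}, the savings are as follows.

(i) There is no square-free sieve and no Rankin--Selberg method. We need neither the Shimura correspondence nor the estimates of Duke--Iwaniec and Bykovski\u{\i}. The deep inputs that remain are Deligne's Galois representations and, for (b) only, Serre's theorem on vanishing Hecke eigenvalues. The proof in \cite{BD} already depends on both.

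(ii) The index $T$ always has prime discriminant. So the theory of primitive theta components in \cite[\S 2.4, \S 3.3]{BD}, with its local normal forms, strong approximation and rank computation, is replaced by a few lines.

(iii) The induction does not distinguish cusp forms from non-cusp forms, and no Siegel or Jacobi Eisenstein series occur.

\section{Notation and preliminaries} \label{prelim}
This section collects the standard facts that we quote. No result of \cite{BD} is assumed.

\subsection{General notation}
We write $e(A) = \exp(2\pi i \tr A)$ for a square matrix or a scalar $A$, and $q = e(\tau)$. The letter $p$ denotes a prime. We fix a field isomorphism $\CC \cong \overline{\Q}_2$ and use it to transport the $2$-adic absolute value $|\cdot|_2$, with $|2|_2 = 1/2$, to $\CC$. Put $\mc O = \{ x \in \CC \mid |x|_2 \le 1\}$.

\subsection{Siegel modular forms}
Let $\rho \colon \GL(n,\CC) \to \GL(V)$ be a polynomial representation, not necessarily irreducible. Then $k(\rho)$ is the largest integer $k$ for which $\det^{-k} \otimes \rho$ is polynomial. The space $M^n_\rho$ consists of the holomorphic $V$-valued functions $F(Z) = \sum_{T \in \Lambda_n} a_F(T) e(TZ)$ on the Siegel upper half space $\mathbf H_n$ such that
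\begin{equation} \label{aut}
F(g\langle Z \rangle) = \rho(CZ+D) F(Z) \qquad \text{for all } g = \begin{psmallmatrix} A & B \\ C & D \end{psmallmatrix} \in \Sp(n,\Z).
\end{equation}
For $n \ge 2$ we have the Fourier--Jacobi expansion
\begin{equation} \label{FJ}
F(Z) = F(\tau,z,W) = \sum_{T \in \Lambda_{n-1}} \varphi_T(\tau,z) e(TW), \qquad Z = \begin{pmatrix} \tau & z \\ z^t & W \end{pmatrix}, \quad W \in \mathbf H_{n-1}.
\end{equation}
If $\rho = \det^k$, then $\Phi F (W)= \sum_T a_F(\diag(0,T)) e(TW)$ is a modular form of degree $n-1$ and weight $k$, which is zero exactly when $F$ is cuspidal.

\subsection{Jacobi forms} \label{jacobi}
The Jacobi group is the subgroup of $\Sp(n,\Z)$ generated by the copy of $\SL(2,\Z)$ belonging to $\tau$ and the Heisenberg elements, which induce $z \mapsto z + \tau \xi + \xi'$ for integral rows $\xi,\xi'$. Each of its elements translates $W$ by a function of $(\tau,z)$, and its factor $CZ+D$ is independent of $W$ and of the shape
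\begin{equation} \label{shape}
\begin{pmatrix} v & * \\ 0 & 1_{n-1} \end{pmatrix}, \qquad v \in \CC^\times.
\end{equation}
So every term $\varphi_T(\tau,z) e(TW)$ of \eqref{FJ} satisfies \eqref{aut} for this group. For $\rho = \det^k$ this is the transformation law of a Jacobi form of weight $k$ and index $T$.

Fix $T \in \Lambda^+_{n-1}$. For $\mu \in \Z^{n-1}$ put $Q(\mu) = \frac14 \mu^t T^{-1} \mu$. The associated bilinear form $\langle \mu,\nu \rangle = \mu^t (2T)^{-1} \nu$ induces a non-degenerate $\Q/\Z$-valued pairing on the group $\mc D = \Z^{n-1}/2T\Z^{n-1}$ of order $\det (2T)$. Put $N = d_T$ for odd $n$ and $N = 4d_T$ for even $n$. Then for $j \in \Z$,
\begin{equation} \label{disc}
d_{\mc T} = N (j - Q(\mu)), \qquad \text{where } \mc T = \begin{pmatrix} j & \mu^t/2 \\ \mu/2 & T \end{pmatrix}.
\end{equation}
In particular $NQ$ takes integer values.

Let $\phi = \sum_{j \ge Q(\mu)} c(j,\mu) e(j\tau + z\mu)$ be a scalar-valued Jacobi form of weight $k$ and index $T$, and put $\kappa = k - \frac{n-1}{2}$. The theta components
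\[ h_\mu(\tau) = \sum_j c(j,\mu) \, e\big((j - Q(\mu))\tau\big) \]
depend only on the class of $\mu$ in $\mc D$. They form a vector-valued modular form of weight $\kappa$ for the dual of the Weil representation of $\mc D$, see \cite[\S 5]{EZ} and \cite[\S 3]{Zi}. This has the following consequences (for the second see \cite[Lem.~5.5]{Str} and \cite[Thm.~5.4]{Bor}).
\begin{enumerate}
\item[(J1)] $h_{-\mu} = (-1)^k h_\mu$, and $\tau^{-\kappa} h_\mu(-1/\tau) = C_0 \sum_{\nu \in \mc D} e(\langle \mu,\nu \rangle) h_\nu(\tau)$ with a constant $C_0 \neq 0$.
\item[(J2)] $h_\mu \in M_\kappa(\Gamma(N))$. If $\gamma = \begin{psmallmatrix} a & b \\ c & d \end{psmallmatrix} \in \SL(2,\Z)$ and $b \equiv c \equiv 0 \bmod N$, then $h_\mu |_\kappa \gamma$ is a constant multiple of $h_{a\mu}$.
\end{enumerate}

\subsection{Elliptic modular forms} \label{elliptic}
We write $M_\kappa(L,\chi)$ for the space of holomorphic forms $f = \sum_{m \ge 0} a_f(m) q^m$ of weight $\kappa$ and character $\chi$ on $\Gamma_0(L)$. If $\kappa \notin \Z$, it is understood that $4 \mid L$ and that the multiplier is that of $\theta^{2\kappa}$, where $\theta = 1 + 2\sum_{r \ge 1} q^{r^2}$. In this case $f\theta \in M_{\kappa+1/2}(L,\chi')$ for some character $\chi'$. Moreover, for $\psi$ primitive modulo $\ell$, the twist $f_\psi = \sum \psi(m) a_f(m) q^m$ lies in $M_\kappa(L\ell^2, \chi\psi^2)$, see \cite[Lem.~3.6]{Sh}.

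For an integral weight $w \ge 2$ we use four facts.
\begin{enumerate}
\item[(E1)] $M_w(\Gamma_1(L))$ has a basis in $\Z[[q]]$, see \cite[\S 12.3]{DI}. So the coefficients of any form in this space are bounded for $|\cdot|_2$.

\item[(E2)] $M_w(L,\chi) = M_1 \oplus \dots \oplus M_r$, where the $M_i$ are the common eigenspaces of the Hecke operators $T(m)$, $(m,L)=1$. Call the eigenvalues $\lambda_i(m)$. For $i \neq j$ one has $\lambda_i(p) \ne \lambda_j(p)$ for infinitely many $p$. Either $M_i$ consists of cusp forms and $\lambda_i$ comes from a newform, or $\lambda_i(p) = \chi_1(p) + \chi_2(p) p^{w-1}$ for Dirichlet characters $\chi_1,\chi_2$ modulo $L$ (the Eisenstein case). See \cite[\S\S 4.5--4.7]{Mi}.

\item[(E3)] (Deligne, see \cite[Thm.~6.1]{DS}.) Let $\mc G$ be the Galois group of the maximal extension of $\Q$ unramified at all $p \nmid 2L$. For each $i$ there is a continuous representation $R_i \colon \mc G \to \GL(2,\overline{\Q}_2)$ such that $R_i(\Frob_p)$ has trace $\lambda_i(p)$ and determinant $\chi(p) p^{w-1}$ for all $p \nmid 2L$.

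\item[(E4)] Fix $i$ and a positive multiple $L_1$ of $L$. The number of square-free $m \le X$ with $(m,L_1)=1$ and $\lambda_i(m) \ne 0$ is $\gg X(\log X)^{-1/2}$. In the Eisenstein case it is $\gg X$.
\end{enumerate}

Let us explain (E4). The integers in question are the square-free products of primes from $\mc P = \{ p \nmid L_1 \mid \lambda_i(p) \neq 0\}$. In the Eisenstein case $\mc P$ contains every $p \nmid L_1$, and the claim is clear. For a newform without complex multiplication, $\mc P$ omits $O(X/(\log X)^{1+\delta})$ primes up to $X$, for some $\delta>0$ \cite[Thm.~15]{Se}. For a newform with complex multiplication, $\mc P$ is up to a finite set the set of primes split in a quadratic field \cite[\S 7.5]{Se}. So $\mc P$ has a density $\beta \in \{1,\frac12\}$ and $\sum_{p \in \mc P, \, p \le X} 1/p = \beta \log\log X + O(1)$. By Wirsing's theorem \cite[Satz~1]{Wi}, the count is $\asymp \frac{X}{\log X} \prod_{p \in \mc P, \, p \le X} (1+\frac1p) \asymp X (\log X)^{\beta-1}$.

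\section{Part~A: the algebraic reduction}
In this section $n \ge 2$ and $F \in M^n_\rho$ is non-zero.

\subsection{Step 1: Lowering the degree}

\begin{lem}[cf.~{\cite[Prop.~3.1]{BD}}] \label{taylor}
There are a polynomial representation $\rho'$ of $\GL(n-1,\CC)$ with $k(\rho') \ge k(\rho)$ and a non-zero $F' \in M^{n-1}_{\rho'}$ such that $a_{F'}(T) \ne 0$ implies $\varphi_T \ne 0$.
\end{lem}

\begin{proof}
Expand $F$ in a Taylor series at $z=0$, and let $F_\nu(\tau,z,W)$ be the homogeneous part of least degree $\nu$ that is not identically zero. For $g = \begin{psmallmatrix} a & b \\ c & d \end{psmallmatrix} \in \Sp(n-1,\Z)$ and $J = cW+d$, equation \eqref{aut} gives
\[ F(\tau - zJ^{-1}cz^t, \, zJ^{-1}, \, g\langle W \rangle) = \rho \begin{pmatrix} 1 & 0 \\ cz^t & J \end{pmatrix} F(\tau,z,W). \]
As $\nu$ is minimal, comparison of the terms of degree $\nu$ in $z$ yields
\[ F_\nu(\tau, zJ^{-1}, g\langle W \rangle) = \rho(\diag(1,J)) F_\nu(\tau,z,W). \]
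Let $\GL(n-1,\CC)$ act on $V$-valued homogeneous polynomials $P$ of degree $\nu$ by $(\rho'(J)P)(z) = \rho(\diag(1,J)) P(zJ)$. Then $\det^{-k(\rho)} \otimes \rho'$ is polynomial. Choose $\tau_0$ such that $F'(W) := F_\nu(\tau_0,\cdot\,,W)$ is not identically zero. The last display says that $F'$ satisfies \eqref{aut} for $\rho'$. By \eqref{FJ}, $F'$ has a Fourier expansion over $\Lambda_{n-1}$, and $a_{F'}(T)$ is the part of degree $\nu$ of $\varphi_T(\tau_0,z)$.
\end{proof}

\subsection{Step 2: A scalar-valued Jacobi form}

\begin{lem}[cf.~{\cite[Prop.~3.4]{BD}}] \label{scalar}
Let $T \in \Lambda_{n-1}^+$ and $\varphi_T \ne 0$. In a suitable basis of $V$, some coordinate of $\varphi_T$ is a non-zero Jacobi form of index $T$ and integral weight $k \ge k(\rho)$.
\end{lem}

\begin{proof}
The matrices \eqref{shape} form a connected solvable group. By the Lie--Kolchin theorem, $\rho$ is upper triangular on this group in some basis of $V$. The diagonal entries are algebraic characters, so they have the form $v^{k}$, and $k \ge k(\rho)$ because $\det^{-k(\rho)} \otimes \rho$ is polynomial. The last non-zero coordinate of $\varphi_T(\tau,z) e(TW)$ therefore transforms under the Jacobi group by one of these characters, that is, by $\det(CZ+D)^k$.
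\end{proof}

\subsection{Step 3: Theta components for a prime discriminant}

\begin{prop} \label{parta}
Let $T \in \Lambda^+_{n-1}$ be such that $d_T = p$ is an odd prime and $\varphi_T \ne 0$, and let $N \in \{p,4p\}$ be as in section~\ref{jacobi}. Then there are an integer $k \ge k(\rho)$, a character $\chi$ and a non-zero $f \in M_\kappa(N^2,\chi)$, where $\kappa = k - \frac{n-1}{2}$, such that
\begin{equation} \label{support}
a_f(m) \neq 0 \ \Longrightarrow \ (m,N) = 1 \text{ and } m = d_{\mc T} \text{ for some } \mc T \in \Lambda_n^+ \text{ with } a_F(\mc T) \ne 0.
\end{equation}
If $F$ is scalar-valued and $a_F(\diag(0,T)) \ne 0$, then $f$ can be chosen non-cuspidal.
\end{prop}

\begin{proof}
Consider the theta components of the Jacobi form given by Lemma~\ref{scalar}. They are not all zero. The group $\mc D$ has order $p$ if $N=p$ and order $2p$ if $N=4p$, so it is cyclic. Let $\mu$ represent a generator, put $Q(\mu) = u/N$, and write $h_x$ for $h_{x\mu}$. Since the pairing is non-degenerate, $\langle \mu,\mu \rangle = 2u/N$ has exact denominator $|\mc D|$. Thus $(u,N)=1$.

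We claim that $h_1 \neq 0$. By (J1),
\begin{equation} \label{inversion}
\tau^{-\kappa} h_1(-1/\tau) = C_0 \sum_{y \bmod |\mc D|} \zeta^y h_y(\tau), \qquad \zeta = e(2u/N).
\end{equation}
The exponents occurring in $h_y$ are $\equiv -uy^2/N \bmod 1$, and $y^2 \equiv y'^2 \bmod N$ forces $y' \equiv \pm y \bmod |\mc D|$. So different sets $\{y,-y\}$ cannot cancel each other in \eqref{inversion}. If $p \mid y$, this set has one element and contributes $\zeta^y h_y$. Otherwise it contributes $(\zeta^y + (-1)^k \zeta^{-y}) h_y$, and the factor is non-zero because $\zeta^{2y}$ is a primitive $p$-th root of unity. This proves the claim. For scalar-valued $F$ the constant term of \eqref{inversion} is $C_0 \, a_F(\diag(0,T))$, so under the last hypothesis of the proposition $h_1$ is not a cusp form.

Let $H$ be the span of the functions $h_x(N\tau)$ with $(x,N)=1$. The exponents of $h_x(N\tau)$ are the integers $Nj - ux^2$. They are prime to $N$, and in particular non-zero. So by \eqref{disc} every $f \in H$ satisfies \eqref{support}. By (J2), $H$ is a subspace of $M_\kappa(\Gamma_1(N^2))$ stable under $\Gamma_0(N^2)$. It is therefore the sum of its intersections with the spaces $M_\kappa(N^2,\chi)$. Take for $f$ a non-zero component of $h_1(N\tau)$, and a non-cuspidal one if $h_1$ is not a cusp form.
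\end{proof}

\section{Part~B: the arithmetic part}
We now prove Theorem~\ref{ellthm} and then deduce Theorem~\ref{mainthm}.

\subsection{The span of the Hecke operators at primes}
Fix a space $M_w(L,\chi)$ of integral weight $w \ge 2$, and use the notation of (E2) and (E3). In the product ring $\CC^r$, with unit $\mathbf 1$, put
\[ \lambda(m) = (\lambda_i(m))_{i}, \qquad t(\sigma) = (\tr R_i(\sigma))_{i} \quad (\sigma \in \mc G). \]
Then $t$ is a $2$-adically continuous class function, and $t(\Frob_p) = \lambda(p)$ for $p \nmid 2L$. To a form $G = \sum_i G_i$ with $G_i \in M_i$ we attach the linear form $\alpha_G(x) = \sum_i a_{G_i}(1) x_i$ on $\CC^r$. Since $a_G(m)$ is the first coefficient of $T(m)G$,
\begin{equation} \label{dual}
a_G(m) = \alpha_G(\lambda(m)) \qquad (m \ge 1, \ (m,L)=1).
\end{equation}

\begin{lem} \label{span}
\leavevmode
\begin{enumerate}
\item[(i)] If $(m,2L)=1$, then $\lambda(m)$ is a finite $\mc O$-linear combination of $\mathbf 1$ and the $t(\sigma)$, $\sigma \in \mc G$.
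\item[(ii)] The vectors $\lambda(p)$ with $p \nmid 2L$ span $\CC^r$ over $\CC$.
\item[(iii)] Let $G \in M_w(L,\chi)$ and $\eta \ge 0$. If $|\alpha_G(t(\sigma))|_2 > \eta$ for some $\sigma \in \mc G$, then $|a_G(p)|_2 > \eta$ for $\gg X/\log X$ primes $p \le X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Frobenius elements are dense in $\mc G$. So all the $R_i$ have the same determinant $\delta$, and $\delta$ takes values in $\mc O$. An invertible $2 \times 2$ matrix $B$ satisfies $(\tr B) 1_2 = B + (\det B) B^{-1}$, whence
\[ t(\sigma) \, t(\sigma') = t(\sigma\sigma') + \delta(\sigma') \, t(\sigma \sigma'^{-1}). \]
Thus the $\mc O$-module $\mc A$ spanned by $\mathbf 1$ and the $t(\sigma)$ is a ring. It contains $\lambda(p)$ and $\chi(p)p^{w-1} \mathbf 1$ for all $p \nmid 2L$. By the Hecke relations it contains $\lambda(m)$.

(ii) The span of these $\lambda(p)$ is $2$-adically closed, being a linear subspace. So it contains all the $t(\sigma)$, among them $t(1) = 2 \cdot \mathbf 1$. Hence it equals $\CC \mc A$, a subalgebra of $\CC^r$ containing $\mathbf 1$. By (E2) this subalgebra separates the $r$ coordinates, so it is $\CC^r$.

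(iii) The set of all such $\sigma$ is non-empty, open and stable under conjugation. By Chebotarev's theorem it contains $\Frob_p$ for $\gg X/\log X$ primes $p \le X$. Now apply \eqref{dual}.
\end{proof}

\subsection{Proof of Theorem~\ref{ellthm} for integral weights}
Take $w = \kappa$ and write $f = \sum_i f_i$ with $f_i \in M_i$. Choose $i$ with $f_i \neq 0$. If $f$ is not a cusp form, choose $f_i$ non-cuspidal, so that $\lambda_i$ is Eisenstein. By Lemma~\ref{span}(ii), the $i$-th unit vector of $\CC^r$ can be written as
\[ \mathbf e_i = \sum_{j=1}^r c_j \lambda(p_j), \qquad p_j \nmid 2L. \]
Then $f_i = \sum_j c_j T(p_j) f$. The operators $T(p_j)$ preserve the vanishing of all coefficients with $(m,L)>1$, and $f_i$ is not constant. Hence $a_{f_i}(m) = \lambda_i(m) a_{f_i}(1)$ is non-zero for some $m \ge 1$ prime to $L$, and so $\alpha_f(\mathbf e_i) = a_{f_i}(1) \neq 0$. It follows that $\alpha_f(t(\Frob_{p_j})) \ne 0$ for some $j$. Lemma~\ref{span}(iii) with $\eta = 0$ now gives (a).

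For $m$ prime to $L_1 = 2Lp_1 \cdots p_r$, equation \eqref{dual} gives
\[ a_{f_i}(1) \lambda_i(m) = \alpha_f(\mathbf e_i \lambda(m)) = \sum_{j=1}^r c_j \, a_f(p_j m). \]
If $m \le X/\max_j p_j$ is moreover square-free and $\lambda_i(m) \neq 0$, then $a_f$ is non-zero at one of the odd, square-free integers $p_j m \le X$. Each integer arises in this way from at most $r$ values of $m$. So (b) and (c) follow from (E4). \qed

\subsection{Proof of Theorem~\ref{ellthm} for half-integral weights}
Here $\kappa \ge 5/2$, and only (a) has to be shown. We need one non-zero coefficient at a non-square. Its existence is a special case of a theorem of Vign\'eras \cite{Vi} (see also \cite{Br}). For completeness we give a direct proof, based on a classical identity of the kind studied in \cite{CN}.

\begin{lem} \label{squares}
Let $\kappa \ge 5/2$ be half-integral. If $f = \sum_{j \ge 1} c(j) q^{j^2}$ lies in $M_\kappa(L,\chi)$, then $f=0$.
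\end{lem}

\begin{proof}
Suppose that $f \ne 0$, and put $K = \kappa + \frac12 \ge 3$. The expansion of $f$ at the cusp $0$ reads
\[ f^*(y) := y^{-\kappa} f(i/y) = \sum_{0 \le \nu \in \frac1L \Z} b(\nu) e^{-2\pi \nu y} \qquad (y>0). \]
Since $f^*(y) \to 0$ as $y \to 0$, the function $f^*$ is not constant. So $b(\nu) \ne 0$ for some $\nu>0$.

The $c(j)$ grow at most polynomially. Hence $P(s) = \sum_j c(j) e^{-4\pi j s}$ is holomorphic for $\Re (s)>0$, and it has period $i/2$. For $s>0$ we have $e^{-4\pi j s} = \sqrt 2 \, s \int_0^\infty e^{-2\pi (j^2/y + s^2 y)} y^{-1/2} dy$, and therefore
\[ P(s) = \sqrt 2 \, s \int_0^\infty f^*(y) \, e^{-2\pi s^2 y} \, y^{K-1} \, dy. \]
The term of index $\nu$ in $f^*$ contributes $\sqrt 2 \, \Gamma(K) (2\pi)^{-K} b(\nu) \, s (s^2+\nu)^{-K}$. For any $Y>0$, the sum of the terms with $\nu \ge Y$ is $O(e^{-2\pi Y y})$ on $(0,\infty)$, so its contribution is holomorphic for $|\Im (s)| < \sqrt Y$. Thus $P$ extends meromorphically to $\CC$. Its poles in the upper half plane are the points $s_0 = i\sqrt\nu$ with $\nu>0$ and $b(\nu) \neq 0$, and at each of them
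\[ P(s_0+x) = C(s_0) \, x^{-K} \Big( 1 + \frac{1-K/2}{s_0} \, x + O(x^2) \Big), \qquad C(s_0) \neq 0. \]
As $K \neq 2$, this Laurent expansion determines $s_0$. But by periodicity $s_0 + i/2$ is a pole with the same expansion, a contradiction.
\end{proof}

Now let $f$ be as in Theorem~\ref{ellthm}. Since $4 \mid L$, we have $a_f(0)=0$. By Lemma~\ref{squares} there is a non-square $m_0$ with $a_f(m_0) \ne 0$. Choose an odd prime $\ell$ such that the Legendre symbol $\psi = (\frac{\cdot}{\ell})$ has $\psi(m_0) = -1$, and put
\[ g = \tfrac12 \big( (f_\psi)_\psi - f_\psi \big) = \sum_{\psi(m) = -1} a_f(m) q^m . \]
As $\psi$ is quadratic, $g \in M_\kappa(L',\chi)$ with $L' = L\ell^4$. The form $g$ is non-zero, it is supported on integers prime to $2L'$, and $a_g(0) = a_g(1) = 0$.

Put $G = g\theta \in M_{\kappa+1/2}(L',\chi')$. We apply Lemma~\ref{span} to this space. The coefficients of $G$ are $2$-adically bounded by (E1). So are those of $g$, because $\theta^{-1} \in \Z[[q]]$. Thus
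\[ \eta := \tfrac12 \sup_m |a_g(m)|_2 \]
is finite and positive. From $\theta \equiv 1 \bmod 2$ we get $|a_G(m) - a_g(m)|_2 \le \eta$ for all $m$, so that
\begin{equation} \label{transfer}
|a_G(m)|_2 > \eta \iff |a_g(m)|_2 > \eta .
\end{equation}
By the definition of $\eta$, these inequalities hold for some $m = m_1$, and $m_1$ is prime to $2L'$. By \eqref{dual},
\[ |\alpha_G(\lambda(m_1))|_2 > \eta, \qquad \alpha_G(\mathbf 1) = a_G(1) = 0. \]
Lemma~\ref{span}(i) and the ultrametric inequality now give a $\sigma$ with $|\alpha_G(t(\sigma))|_2 > \eta$. By Lemma~\ref{span}(iii) and \eqref{transfer}, $a_g(p) \neq 0$ for $\gg X/\log X$ primes $p \le X$. For these primes $a_f(p) = a_g(p) \ne 0$. \qed

\subsection{Conclusion of the proof of Theorem~\ref{mainthm}}
We argue by induction on $n$. If $n=1$, then $\rho$ is a direct sum of characters $v \mapsto v^k$ with $k \ge 2$, and $d_T = T$. Theorem~\ref{ellthm} with $L=1$, applied to a non-zero coordinate of $F$, gives all three assertions.

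Let $n \ge 2$. Put $F' = \Phi F$ if $F$ is scalar-valued and non-cuspidal, and otherwise take $F'$ from Lemma~\ref{taylor}. In both cases $F'$ is a non-zero form of degree $n-1$ whose determinantal weight is at least $k(\rho)$, and $a_{F'}(T) \neq 0$ implies $\varphi_T \ne 0$. By assertion (a) in degree $n-1$, there is a $T \in \Lambda^+_{n-1}$ with $a_{F'}(T) \ne 0$ and $d_T$ an odd prime.

Let $f$ be the form that Proposition~\ref{parta} attaches to this $T$. Its weight satisfies $\kappa \ge k(\rho) - \frac{n-1}{2} \ge 2$ and is an integer when $n$ is odd. In the situation of (c) we have $a_F(\diag(0,T)) = a_{F'}(T) \ne 0$, so we may take $f$ non-cuspidal. By \eqref{support}, $f$ satisfies the hypothesis of Theorem~\ref{ellthm} with $L=N^2$, and every odd, square-free $m \le X$ with $a_f(m) \ne 0$ belongs to $\SF(X)$. So (a), (b) and (c) follow from the corresponding parts of Theorem~\ref{ellthm}. The last sentence of the theorem follows from (a), since equivalent matrices have the same discriminant. \qed

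\begin{rmk}[The condition on the weight]
For even $n$, the next lower weight $n/2+1$ corresponds to $\kappa = 3/2$. This is the case $K=2$, in which the proof of Lemma~\ref{squares} breaks down. The theorem itself can fail there. As observed in \cite[Rmk.~4.7]{BD}, counterexamples are given by the non-zero theta series with coefficient $\det$ of even unimodular lattices of rank $n$, in which only square discriminants occur.
\end{rmk}

\end{document}
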